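\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}

\title{A Short Construction of the Signature\\ of a Path in an Operator Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

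\begin{abstract}
Gilliers and Bellingeri proved that the fully contracted iterated integrals of a smooth path in a $C^\star$ algebra are the coordinates of a group-valued path obeying Chen's relation, and that such coordinates separate the elements of the group. We give a short proof. The tensor series whose full contractions all vanish form a two-sided ideal, so the classical signature descends to a quotient group. We then prove the precise form of their theorem, in their group of automorphisms of the algebra of face-contractions, by viewing the signature as the flow of a family of derivations. No combinatorics of forests, Hopf monoid or operad enters the argument.

\medskip
\noindent\emph{Key words:} signature; Chen relation; operator algebra; rough paths.

\noindent\emph{2020 Mathematics Subject Classification:} 60L10; 46L89.
\end{abstract}

\section{Introduction}

Let $X$ be a path in a unital $C^\star$ algebra $\cA$. The Taylor expansions of equations such as
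\begin{equation}\label{eq:ode}
\dd Y_t=a(Y_t)\cdot \dd X_t\cdot b(Y_t),
\end{equation}
with $a$ and $b$ polynomials, led Gilliers and Bellingeri \cite{GB} to a notion of signature adapted to the product of $\cA$. The purpose of this note is to prove their main theorem by elementary means.

\subsection{The rough paths approach}

In Lyons' theory \cite{Lyons,FH}, a driving path is described by its \emph{signature} $S_{s,t}=(S^n_{s,t})_{n\ge0}$. For a path of class $C^1$ it is given by $S^0_{s,t}=1$ and
\begin{equation}\label{eq:sig}
S^n_{s,t}=\int_{\Delta^n_{s,t}}\dot X_{t_1}\otimes\cdots\otimes\dot X_{t_n}\,\dd\mathbf t,
\qquad \Delta^n_{s,t}=\{t>t_1>\dots>t_n>s\}.
\end{equation}
Signatures belong to a group, and those of two adjacent intervals multiply to give the signature of their union \cite{Chen}. This identity, Chen's relation, becomes an axiom when the path is too irregular for \eqref{eq:sig} to make sense.

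\subsection{Motivation and previous works}

Picard iteration for \eqref{eq:ode} sees the tensors \eqref{eq:sig} only through the \emph{full contractions}
\begin{equation}\label{eq:full}
\mathbb X^\sigma_{s,t}(A_0\otimes\cdots\otimes A_n)
=\int_{\Delta^n_{s,t}}A_0\,\dot X_{t_{\sigma(1)}}A_1\cdots\dot X_{t_{\sigma(n)}}A_n\,\dd\mathbf t,
\end{equation}
where $\sigma$ is a permutation of $\{1,\dots,n\}$. Deya and Schott \cite{DS} built an integration theory on the case $n=2$. A different approach to noncommutative rough equations, through regularity structures, is developed in \cite{CHP}.

For general $n$, cutting the simplex at an intermediate time leaves early and late increments interlaced in the product \eqref{eq:full}. It is therefore not apparent that full contractions obey a Chen relation of their own. That they do is the content of the following result.

\begin{Theorem}[{\cite[Theorem~1.1]{GB}}]\label{thm:main}
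There are a group $(\cG,\circ)$ and a set $\cF$ containing all permutations, such that each $g\in\cG$ has coordinates $g(f)$, $f\in\cF$, which are bounded operators on projective tensor powers of $\cA$. Each $C^1$ path $X\colon[0,1]\to\cA$ defines elements $\cX_{s,t}\in\cG$, $0\le s\le t\le1$, and the following hold:
\begin{enumerate}
\item[\rm(i)] $\cX_{s,t}=\cX_{u,t}\circ\cX_{s,u}$ whenever $s\le u\le t$;
\item[\rm(ii)] $\cX_{s,t}(\sigma)=\mathbb X^\sigma_{s,t}$ for every permutation $\sigma$;
\item[\rm(iii)] two elements $g,h\in\cG$ are equal if and only if $g(\sigma)=h(\sigma)$ for every permutation $\sigma$.
\end{enumerate}
\end{Theorem}

The theorem has a more precise form \cite[Theorem~4.18]{GB}, in which $\cG$ is a specific group $G(\FC)$ of triangular algebra automorphisms. We prove this form as well, in Theorem~\ref{thm:precise}.

The proof in \cite{GB} is the only one we know of. It develops the combinatorics of levelled forests and an operadic calculus of partial contractions, establishes Chen and shuffle relations for these operators, and transfers them to $G(\FC)$. We replace all of this by two observations on the multilinear maps $A_0Y_{\sigma(1)}A_1\cdots Y_{\sigma(n)}A_n$.
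\begin{itemize}
\item Freezing some of the variables gives a map of the same form. Hence the tensors killed by all these maps form an ideal, and Theorem~\ref{thm:main} follows by taking a quotient.
\item Freezing the last variable is a derivation of the shuffle product. The signature is the flow of these derivations, so it consists of automorphisms.
\end{itemize}

\begin{Remark}
The ingredients have antecedents. The objects of Section~\ref{sec:group} are those of \cite{GB}, where compatibility with freezing is part of the definition of the group. Freezing in degree two appears in \cite[Section~2.2]{DS}, and the maps above are the multilinear generalized monomials of ring theory \cite{Amitsur}. Discarding the part of the signature that a problem does not see is the idea behind reduced rough paths \cite[Chapter~5]{FH}. That erasing a last letter is a derivation of the shuffle product of words is classical, as is the shuffle identity for iterated integrals \cite{Ree,Reutenauer}. Flows are treated as automorphisms generated by derivations in \cite{AG}. Our contribution is to show that these remarks suffice. No result of \cite{GB} is used.
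\end{Remark}

\subsection{Outline}

Section~\ref{sec:quotient} contains a complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:group} treats the precise form. Appendix~\ref{app} translates our notation into that of \cite{GB} and plays no part in the proofs.

\subsection{Notations}

The symbol $\otimes$ denotes the completed projective tensor product, and $\cA^{\otimes0}=\mathbb C$. We use its two basic properties \cite[Chapter~2]{Ryan}: elementary tensors span a dense subspace, and a bounded $n$-linear map on $\cA^n$ extends uniquely to an operator on $\cA^{\otimes n}$ with the same norm. We identify the map with its extension. A $0$-linear map into $\cA$ is an element of $\cA$. Integrals are Bochner integrals.

Let $[n]=\{1,\dots,n\}$. A permutation $\sigma\in\fS_n$ is read as the word $\sigma(1)\cdots\sigma(n)$, and $\fS_0=\{\varnothing\}$. For $J\subset[n]$, we obtain $\sigma\setminus J$ by erasing the letters in $J$ and renumbering the others in increasing order. We put $\sigma\cap[p]=\sigma\setminus\{p+1,\dots,n\}$. The list $(Y_j)_{j\in J}$, in increasing order of $j$, is denoted by $Y_J$. If $m$ is $n$-linear, $m|_{Y_J}$ is the function of the remaining variables obtained by \emph{freezing} those indexed by $J$ at the values $Y_J$.

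Times decrease in \eqref{eq:sig}, which gives the order of factors in (i). Formula (1.6) of \cite{GB} uses increasing times, and its operator indexed by $\sigma$ is our $\mathbb X^{\tilde\sigma}_{s,t}$ with $\tilde\sigma(i)=n+1-\sigma^{-1}(i)$. This relabelling of $\fS_n$ does not affect Theorem~\ref{thm:main}.

\section{Algebraic structure on full contractions}\label{sec:quotient}

In this section we show that the product of tensor series is well defined on their full contractions, and we deduce Theorem~\ref{thm:main}.

\subsection{Monomials}

\begin{Definition}[monomials]
For $\sigma\in\fS_n$ and $A=A_0\otimes\cdots\otimes A_n$, the map
\[
\sharp(A\sigma)(Y_1,\dots,Y_n)=A_0Y_{\sigma(1)}A_1\cdots Y_{\sigma(n)}A_n
\]
is called a \emph{monomial} of type $\sigma$ and degree $n$.
\end{Definition}

The right-hand side is multilinear of norm at most one in its $2n+1$ entries. So $\sharp(A\sigma)(y)$ is defined for all $A\in\cA^{\otimes(n+1)}$ and $y\in\cA^{\otimes n}$, and has norm at most $\|A\|\|y\|$.

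\begin{Lemma}\label{lem:freeze}
If $m$ is a monomial of type $\sigma$, then $m|_{Y_J}$ is a monomial of type $\sigma\setminus J$.
\end{Lemma}

\begin{proof}
Multiply each frozen variable with the coefficients on either side of it.
\end{proof}

\begin{Example}
Freezing $Y_1$ in a monomial of type $213$ gives $A_0\,Y_2\,(A_1Y_1A_2)\,Y_3\,A_3$, which has type $12$ in the remaining variables $(Y_2,Y_3)$.
\end{Example}

Let $\cT=\prod_{n\ge0}\cA^{\otimes n}$ be the algebra of tensor series, with product $(xy)_n=\sum_{p=0}^n x_p\otimes y_{n-p}$. Let $\cF$ be the set of pairs $(\sigma,p)$ with $\sigma\in\fS_n$ and $0\le p\le n$. We identify $\sigma$ with $(\sigma,0)$.

\begin{Definition}[coordinates]
The \emph{coordinates} of $x\in\cT$ are the bounded operators
\[
x(\sigma,p)\colon\ \cA^{\otimes(n+1)}\otimes\cA^{\otimes p}\to\cA,
\qquad A\otimes y\mapsto\sharp(A\sigma)(y\otimes x_{n-p}).
\]
In particular $x(\sigma)(A)=\sharp(A\sigma)(x_n)$. We set
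\[
\cI=\{x\in\cT: x(\sigma)=0\text{ for every permutation }\sigma\}.
\]
\end{Definition}

\begin{Proposition}\label{prop:ideal}
The subspace $\cI$ is a two-sided ideal of $\cT$, and all coordinates vanish on it.
\end{Proposition}

\begin{proof}
A series $x$ lies in $\cI$ exactly when, for each $k$, all monomials of degree $k$ vanish at $x_k$. Let $x\in\cI$ and let $m$ be a monomial of degree $p+k$. If $y\in\cA^{\otimes p}$ is elementary, then $m(y\otimes\cdot\,)$ and $m(\,\cdot\otimes y)$ are monomials of degree $k$ by Lemma~\ref{lem:freeze}. Therefore
\[
m(y\otimes x_k)=m(x_k\otimes y)=0.
\]
By linearity and continuity this holds for every $y\in\cA^{\otimes p}$, which proves both assertions.
\end{proof}

\subsection{Chen relation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series $x$ with $x_0=1$ form a group, the inverse $\sum_{j\ge0}(1-x)^j$ being a finite sum in each degree. Let $\cG$ be the image of this group in the algebra $\cT/\cI$. The coordinates are linear in $x$, so they are well defined on $\cG$ by Proposition~\ref{prop:ideal}. Property (iii) is the definition of $\cI$.

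Let $\cX_{s,t}$ be the class of $S_{s,t}$. Applying $\sharp(A\sigma)$ under the integral in \eqref{eq:sig} gives (ii). Up to a null set, $\Delta^n_{s,t}$ is the disjoint union of the sets $\Delta^p_{u,t}\times\Delta^{n-p}_{s,u}$, $0\le p\le n$. Fubini's theorem thus yields the classical identity
\begin{equation}\label{eq:chen}
S_{s,t}=S_{u,t}\,S_{s,u},
\end{equation}
whose image in $\cT/\cI$ is (i).
\end{proof}

\section{Group of signatures}\label{sec:group}

We now realise $\cX_{s,t}$ as an element of the group $G(\FC)$ of Gilliers and Bellingeri, and show that this group also satisfies Theorem~\ref{thm:main}.

\subsection{Face-contractions and their derivations}

\begin{Definition}[face-contractions]
For $\sigma\in\fS_n$, let $\FC(\sigma)$ be the closed span of the monomials of type $\sigma$ in the space of bounded $n$-linear maps $\cA^n\to\cA$. Let $\FC=\bigoplus_\sigma\FC(\sigma)$ be the external algebraic direct sum over all permutations. The summands of degree at most $n$ form a Banach space $\FC_{\le n}$.
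\end{Definition}

By Lemma~\ref{lem:freeze} and continuity, freezing maps $\FC(\sigma)$ into $\FC(\sigma\setminus J)$. For $m\in\FC(\sigma)$ of degree $p$ and $m'\in\FC(\tau)$ of degree $q$, define
\begin{align}
(m\shuffle m')(Y_1,\dots,Y_{p+q})&=\sum_{J\subset[p+q],\ |J|=p}m(Y_J)\,m'(Y_{J^c}),\label{eq:shuffle}\\
m^\star(Y_1,\dots,Y_p)&=m(Y_1^\star,\dots,Y_p^\star)^\star.\notag
\end{align}
The type of the term indexed by $J$ is the word $\sigma$ spelled in the ordered alphabet $J$, followed by $\tau$ spelled in $J^c$. The type of $m^\star$ is $\sigma$ read backwards. These maps do belong to the summands indicated, as one sees on monomials and then by continuity. Both bracketings of a triple product are the same sum over ordered partitions into three blocks, and exchanging $J$ with $J^c$ gives $(m\shuffle m')^\star=(m')^\star\shuffle m^\star$. So $\FC$ is an algebra with involution, whose unit is that of $\FC(\varnothing)=\cA$.

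Tensors act on $\FC$ by filling the last variables. For $x\in\cA^{\otimes k}$ and $m\in\FC(\sigma)$ of degree $n$, put
\[
C_xm=m(\,\cdot\otimes x)\in\FC(\sigma\cap[n-k])\quad\text{if }k\le n,
\qquad C_xm=0\quad\text{if }k>n.
\]
For elementary $x$ this is a freezing, and the bound $\|C_xm\|\le\|m\|\|x\|$ shows that $C_xm$ lies in the stated summand for all $x$. For $x\in\cT$ put $C_x=\sum_kC_{x_k}$, a finite sum on each $\FC_{\le n}$. Since $C_xC_ym=m(\,\cdot\otimes x\otimes y)$ for homogeneous $x$ and $y$, we have
\begin{equation}\label{eq:rep}
C_xC_y=C_{xy},\qquad x,y\in\cT.
\end{equation}
When $Y\in\cA^{\otimes1}$ we write $D_Y$ for $C_Y$. This operator freezes the last variable at $Y$.

\begin{Lemma}\label{lem:leibniz}
For $Y\in\cA$ and $m,m'\in\FC$, we have $D_Y(m\shuffle m')=D_Ym\shuffle m'+m\shuffle D_Ym'$.
\end{Lemma}

\begin{proof}
Take $m$, $m'$ as in \eqref{eq:shuffle}. The variable $Y_{p+q}$ is the last argument of $m$ if $p+q\in J$, and the last argument of $m'$ otherwise. Freezing it at $Y$ turns the terms of the first kind into those of $D_Ym\shuffle m'$, and the others into those of $m\shuffle D_Ym'$. The types agree, because erasing $p+q$ removes the largest letter of $\sigma$ in the first case and of $\tau$ in the second. A factor of degree zero contributes no term on either side.
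\end{proof}

\subsection{A group of triangular morphisms}

Consider the linear maps on $\FC$ that restrict to a bounded operator on each $\FC_{\le n}$, with the topology of norm convergence on each $\FC_{\le n}$. Let $\cC$ be the closure of $\{C_x:x\in\cT\}$. Composition is continuous, so $\cC$ is a unital algebra by \eqref{eq:rep}.

For $T\in\cC$, let $T_k$ be the part of $T$ that lowers the degree by exactly $k$. It depends continuously on $T$. It maps $\FC(\sigma)$ into $\FC(\sigma\cap[n-k])$ for $\sigma\in\fS_n$ and $k\le n$, because this is so when $T=C_x$. The \emph{coordinates} of $T$ are the bounded operators
\[
T(\sigma,p)\colon\ A\otimes y\mapsto\big(T_{n-p}\,\sharp(A\sigma)\big)(y),
\qquad A\in\cA^{\otimes(n+1)},\quad y\in\cA^{\otimes p}.
\]
Note that $C_x$ has the same coordinates as $x$.

\begin{Definition}\label{def:G}
The set $G(\FC)$ consists of the $T\in\cC$ such that
\begin{enumerate}
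\item[(a)] $T_0=\id$;
\item[(b)] $T(m\shuffle m')=Tm\shuffle Tm'$ for all $m,m'\in\FC$;
\item[(c)] $(T_km)|_{Y_J}=T_k(m|_{Y_J})$ for all $m\in\FC(\sigma)$ of degree $n\ge k$, all $J\subset[n-k]$ and all $Y_J$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:group}
Every $T\in\cC$ satisfies {\rm(c)} and is determined by its coordinates $T(\sigma)$ on permutations. Moreover, $G(\FC)$ is a group under composition.
\end{Proposition}

\begin{proof}
If $T=C_x$, both sides of (c) are obtained from $m$ by placing $Y_J$ in the slots $J$ and $x_k$ in the last $k$ slots. Both sides are continuous in $T$, so (c) holds throughout $\cC$.

Let $m$ be a monomial of degree $n\ge k$ and take $J=[n-k]$. By Lemma~\ref{lem:freeze}, $m|_{Y_J}=\sharp(B\rho)$, where $\rho\in\fS_k$ and $B$ do not depend on $T$. Then (c) reads
\begin{equation}\label{eq:recover}
(T_km)(Y_1,\dots,Y_{n-k})=T(\rho)(B).
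\end{equation}
So the coordinates on permutations determine $T$ on monomials, and hence on $\FC$.

Conditions (a) and (b) hold for $\id$ and are stable under composition. If $T\in G(\FC)$, then $\id-T$ lowers the degree, so $\sum_{j\ge0}(\id-T)^j$ is a finite sum on each $\FC_{\le n}$. It therefore converges in $\cC$ to an inverse of $T$ satisfying (a). The inverse of a multiplicative bijection is multiplicative, which gives (b).
\end{proof}

\subsection{The noncommutative signature as a flow}

\begin{Definition}[noncommutative signature]
For a $C^1$ path $X$, put $\cX_{s,t}=C_{S_{s,t}}$. Explicitly, for $m\in\FC(\sigma)$ of degree $n$,
\begin{equation}\label{eq:X}
\cX_{s,t}m=\sum_{k=0}^n\int_{\Delta^k_{s,t}}m(\,\cdot\,,\dot X_{t_1},\dots,\dot X_{t_k})\,\dd\mathbf t
=\sum_{k=0}^n\int_{\Delta^k_{s,t}}D_{\dot X_{t_1}}\cdots D_{\dot X_{t_k}}m\,\dd\mathbf t.
\end{equation}
\end{Definition}

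One assertion of the theorem compares $\cX_{s,t}$ with the operator $\bar{\mathbb X}_{s,t}$ of \cite[Proposition~3.11]{GB}, whose definition we recall. It acts on $\bigoplus_n\bigoplus_{\sigma\in\fS_n}\cA^{\otimes(n+1)}\sigma$, the domain of $\sharp$. It is the linear map, continuous on each summand, given for elementary $A$ by
\begin{equation}\label{eq:Xbar}
\bar{\mathbb X}_{s,t}(A\sigma)=\sum_{p=0}^n\bigg(\int_{\Delta^{n-p}_{s,t}}A_0Z_{\sigma(1)}A_1\cdots Z_{\sigma(n)}A_n\,\dd\mathbf t\bigg)\,(\sigma\cap[p]).
\end{equation}
Here $Z_j$ stands for the sign $\otimes$ if $j\le p$, and for the factor $\dot X_{t_{j-p}}$ if $j>p$.

\begin{Theorem}[{\cite[Theorem~4.18]{GB}}]\label{thm:precise}
For every $C^1$ path $X$ and all $s\le u\le t$,
\begin{enumerate}
\item[\rm(1)] $\cX_{s,t}\in G(\FC)$;
\item[\rm(2)] $\cX_{s,t}=\cX_{u,t}\circ\cX_{s,u}$;
\item[\rm(3)] $\sharp\circ\bar{\mathbb X}_{s,t}=\cX_{s,t}\circ\sharp$;
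\item[\rm(4)] if $X$ is self-adjoint, then $\cX_{s,t}(m^\star)=(\cX_{s,t}m)^\star$ for all $m\in\FC$.
\end{enumerate}
Furthermore, Theorem~\ref{thm:main} holds with $\cG=G(\FC)$ and these elements $\cX_{s,t}$.
\end{Theorem}

\begin{proof}
(1) The operator $\cX_{s,t}$ lies in $\cC$ and satisfies (a), so by Proposition~\ref{prop:group} only (b) needs proof. From $S^k_{s,t}=\int_s^t\dot X_r\otimes S^{k-1}_{s,r}\,\dd r$ and \eqref{eq:rep} we get
\[
\partial_t\,\cX_{s,t}m=D_{\dot X_t}\cX_{s,t}m,\qquad \cX_{s,s}m=m.
\]
Fix $m,m'\in\FC$. By Lemma~\ref{lem:leibniz}, the difference
\[
e_t=\cX_{s,t}(m\shuffle m')-\cX_{s,t}m\shuffle\cX_{s,t}m'
\]
satisfies $\dot e_t=D_{\dot X_t}e_t$ and $e_s=0$. It stays in some $\FC_{\le d}$. As $D_{\dot X_t}$ lowers the degree, the component of degree $d$ of $e_t$ has zero derivative, and so vanishes. Descending induction on $d$ gives $e_t=0$.

(2) Apply \eqref{eq:rep} to \eqref{eq:chen}.

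(3) Apply $\sharp$ to the term of index $p$ in \eqref{eq:Xbar} and evaluate at $(Y_1,\dots,Y_p)$. This replaces each sign $Z_j=\otimes$ by $Y_j$, so the integrand becomes $\sharp(A\sigma)(Y_1,\dots,Y_p,\dot X_{t_1},\dots,\dot X_{t_{n-p}})$. We obtain the term $k=n-p$ of \eqref{eq:X}. Linearity and continuity extend the identity to all $A$.

(4) The definitions give $(D_Ym)^\star=D_{Y^\star}(m^\star)$. Since $\dot X$ is self-adjoint and $\star$ is a real-linear isometry, $\star$ commutes with each term of \eqref{eq:X}.

Finally, (i) of Theorem~\ref{thm:main} is (2), property (ii) holds because $\cX_{s,t}$ has the same coordinates as $S_{s,t}$, and (iii) is contained in Proposition~\ref{prop:group}.
\end{proof}

\begin{Remark}
By Proposition~\ref{prop:group}, the kernel of $x\mapsto C_x$ is $\cI$. Thus $\cT/\cI$ embeds in $\cC$, and the two objects we have called $\cX_{s,t}$ correspond under this embedding. The $C^\star$ identity was never used: the proofs apply to any unital Banach algebra, with an isometric involution for the statements involving $\star$.
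\end{Remark}

\appendix
\section{Dictionary with levelled forests}\label{app}

We indicate how the objects of Section~\ref{sec:group} are named in \cite{GB}.

\paragraph{Trees and forests.}
A levelled tree is a permutation $\sigma\in\fS_n$, and its subtrees are the $\sigma\cap[p]$. Cutting at level $p$ leaves a levelled forest $f$ with $p+1$ trees. It is the word $\sigma$ with the letters $1,\dots,p$ replaced by bars and the other letters lowered by $p$. Every forest arises in this way.

The component $T(f)$ of \cite{GB} is the block $T_{n-p}\colon\FC(\sigma)\to\FC(\sigma\cap[p])$, with the variables on both sides renumbered from left to right. Our coordinate $T(\sigma,p)$ is the same block composed with $\sharp$. Formula \eqref{eq:recover} shows that the renumbered block depends only on $f$: the permutation $\rho$ is $f$ without its bars, and $B$ comes from absorbing the variables placed at the bars.

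\paragraph{The group.}
Our $\FC$ is the algebra $\mathsf{LT}^{\#}(\mathsf{FC})$ of \cite{GB}, and $C_{Y_1\otimes\cdots\otimes Y_k}$ is the operator $C_{Y_1,\dots,Y_k}$ defined there. Together with the identity, these operators span a dense subspace of $\cC$. Conditions (a) and (b) describe $U_{\cC}(\FC)$ \cite[Definition~4.9]{GB}. Gluing adjacent trees of $f$ erases some bars, that is, a set of letters $J\subset[p]$ of $\sigma$. The gluing relation that defines $G(\FC)$ in \cite[Definition~4.13]{GB} is therefore (c). Proposition~\ref{prop:group} shows that this relation is automatic, so that $G(\FC)=U_{\cC}(\FC)$.

\paragraph{Conventions.}
Where \cite{GB} uses more than one convention, we have chosen as follows. Times decrease, as in Example~3.9 and the proof of Proposition~3.8 there. Position $i$ of a monomial carries $Y_{\sigma(i)}$, as in the proof of Proposition~4.3 there. The involution of \cite[Definition~4.2]{GB} reverses the list of arguments, which is the form ours takes when the variables are numbered from left to right.

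The operator-norm closure defining $\cC$ is taken on each $\FC_{\le n}$. It cannot be taken for the norm of \cite[Section~4.1]{GB}, which gives weight $1/n!$ to degree $n$, since $D_Y$ is in general unbounded for that norm. Indeed, for $\cA=\mathbb C$, the operator $D_1$ multiplies the norm of the monomial $Y_1\cdots Y_n$ by $n$.

\end{document}
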